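\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{{\sf E}}
\newcommand{\Prob}{{\sf P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{{\cal T}}
\newcommand{\F}{{\cal F}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}
\title{Random-Time Drift and Exact Conditions for Moment Stabilization of Linear Systems Over Erasure Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Random-time drift criteria are known to yield finite moments for a scalar plant with Gaussian noise controlled over an erasure channel, with one channel symbol more than the converse requires. For vector plants the known necessary and sufficient conditions do not match in general, even in mean square. In this paper we find the exact condition on the eigenvalues, in every dimension and for every moment $m>0$, over erasure channels and over all finite-state Markov rate channels with acknowledgments.

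We also find the optimal integrability condition on the noise. A moment of order $m+\epsilon$ is not needed, and a moment of order $m$ is not enough. An explicit logarithmic strengthening of the latter is sufficient, and it is necessary for nonsingular noise with a regular tail. Over the erasure channel with Gaussian noise, the stabilizing policy makes the closed loop positive Harris recurrent.
\end{abstract}

\section{Introduction}

When a controller is informed through an unreliable link, a Lyapunov function can be expected to decrease only at the random times at which enough information has arrived. Y\"uksel and Meyn \cite{YM} developed drift criteria along such times. They applied them to a scalar plant with gain $a$ and Gaussian noise, controlled over a channel that delivers one of $M$ symbols with probability $p$ and erases it otherwise. For integer $m$ they obtained a finite $m$th moment in steady state when
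\begin{equation}\label{e:YM}
|a|^m\bigl(1-p+p\,(M-1)^{-m}\bigr)<1 .
\end{equation}
One symbol is lost to the overflow bin of their quantizer. This paper answers the underlying question: which plants, driven by which noise, can be stabilized in $m$th moment over a given channel of this kind?

Much is known for scalar plants. Minero, Franceschetti, Dey and Nair \cite{MFDN} found the mean-square threshold for channels with i.i.d.\ rates, and \cite{YX,MCF} treated Markov channels. Sahai and Mitter \cite{SM} characterized moment stabilization under bounded noise through anytime capacity. Kostina, Peres, Ranade and Sellke \cite{KPRS} removed the overflow symbol for the noiseless channel, with extensions to vector plants and to the loss of a small fraction of the messages. Asymptotic mean stationarity over noisy channels is studied in \cite{Y12}, and the drift method is developed further in \cite{ZYL,KLY}.

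For vector plants the modes compete for a random supply of symbols. The necessary condition of \cite{MFDN} is a family of inequalities, one for each group of modes. Their sufficient condition comes from a rate allocation fixed in advance, and is strictly stronger in general. A priority queue for the modes is proposed in Part II of \cite{SM}. The closest result that we know is due to Xu, Mo and Xie \cite{XMX}, for a lossy Gaussian channel and a plant without process noise. Their scheduler meets the corresponding mean-square converse in dimension two, and they point out that the method does not extend to dimension three or more. As for the noise, the results on moment stability with unbounded disturbances in \cite{NE,MFDN,KPRS,KLY} all require a moment of higher order than the one to be stabilized.

We make the following contributions.
\begin{itemize}
\item Let $a_1\ge\dots\ge a_n$ be the numbers $\max(1,|\lambda|)$, where $\lambda$ runs over the eigenvalues of the plant. The exact condition for the erasure channel is
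\begin{equation}\label{e:erasure}
(a_1\cdots a_k)^{m/k}\bigl(1-p+pM^{-m/k}\bigr)<1,\qquad k=1,\dots,n .
\end{equation}
We prove this for all real $m>0$, all Jordan structures and all stabilizable plants, together with its analogue for Markov channels and for noisy output measurements. In particular, the necessary condition of \cite{MFDN} is sufficient when the rate takes finitely many values.
\item We identify the moment that the noise must have. For a scalar plant with $|a|>1$ it is $\E[|d|^m\log^\gamma(2+|d|)]$, where $M^\gamma=p|a|^m/(1-(1-p)|a|^m)$. The exponent $\gamma$ is attained and cannot be lowered.
\item We give a random-time drift criterion that bounds moments at every deterministic time, with no irreducibility or Feller assumption.
\end{itemize}

Several ingredients have antecedents. Giving each digit to the most uncertain mode is the dynamic bit assignment of Ling and Lemmon \cite{LL}. In queueing terms it is the longest-queue-first rule, whose large deviations are studied in \cite{BPT}. We analyze it by a backward averaging argument familiar from cup games \cite{DS}. Replacing an overflow bin by infrequent flags is an idea of \cite{KPRS}. Our headers are a variant, not prefix-free, of universal codes for the integers \cite{El}. The entropy-power recursion in the converse comes from \cite{NE,MFDN}.

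Section~\ref{s:drift} contains the drift criteria. Section~\ref{s:app} states the stabilization theorems, describes the policy and outlines the proofs. Section~\ref{s:conc} concludes, and complete proofs are collected in the appendix.

\section{Stochastic Stability}\label{s:drift}

\subsection{Preliminaries}

Let $0=\T_0<\T_1<\cdots$ be almost surely finite stopping times of a filtration $\{\F_t\}$. Irreducibility, aperiodicity, small sets and Harris recurrence have their usual meanings \cite{MT}. We use the following result.

\begin{thm}[{\cite[Theorem 2.1]{YM}}]\label{t:YM}
Let $\{\phi_t\}$ be a $\varphi$-irreducible aperiodic Markov chain on a locally compact Polish space, with its natural filtration. Suppose that there are finite functions ${\cal V}>0$, $\delta\ge1$, $f\ge1$, a small set $D$ and a constant $b$ such that, for all $k$,
\[
\E[{\cal V}(\phi_{\T_{k+1}})\mid\F_{\T_k}]\le {\cal V}(\phi_{\T_k})-\delta(\phi_{\T_k})+b1_D(\phi_{\T_k}),\qquad
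\E\Bigl[\sum_{t=\T_k}^{\T_{k+1}-1}f(\phi_t)\Bigm|\F_{\T_k}\Bigr]\le\delta(\phi_{\T_k}).
\]
Then the chain is positive Harris recurrent, and its invariant law $\pi$ has $\pi(f)<\infty$. If $|g|\le f$ then, from every initial state, $\E[g(\phi_t)]\to\pi(g)$ and the time averages of $g(\phi_t)$ converge to $\pi(g)$ almost surely.
\end{thm}

\subsection{A drift criterion for uniform moment bounds}

A quantized loop is typically not Feller, and for general noise it need not be irreducible. The next criterion requires neither property. Instead, the state at time $\T_k$ is given a label, and the ensuing excursion is dominated in terms of the label alone.

\begin{thm}\label{t:drift}
Let $J_k$ be $\F_{\T_k}$-measurable with values in a countable set, with $J_0$ deterministic, and let $f_t\ge0$ be random variables. Suppose that there are finite nonnegative numbers $P_\ell(i,j)$, $g_\ell(i)$, $v(i)$, $\delta(i)$, $b$ and a finite set $D$ such that
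\begin{align}
&\Prob(\T_{k+1}-\T_k=\ell,\ J_{k+1}=j\mid\F_{\T_k})\le P_\ell(J_k,j),&&
\E[f_{\T_k+\ell}1_{\{\T_k+\ell<\T_{k+1}\}}\mid\F_{\T_k}]\le g_\ell(J_k),\label{e:dom}\\
&\sum_{\ell\ge1}\sum_jP_\ell(i,j)v(j)\le v(i)-\delta(i)+b1_D(i),&&
\sum_{\ell\ge0}g_\ell(i)\le\delta(i).\label{e:drift}
\end{align}
Then $\sup_t\E[f_t]\le v(J_0)+b|D|$.
\end{thm}

\section{Application to Stabilization over Erasure and Markov Rate Channels}\label{s:app}

\subsection{Control/communication model}

The plant is
\begin{equation}\label{e:plant}
x_{t+1}=Ax_t+Bu_t+d_t,\qquad x_t\in\R^n,
\end{equation}
where $(A,B)$ is stabilizable, $x_0$ is given, and the $d_t$ are i.i.d.\ with law $\nu$. We write $|\cdot|$ for the Euclidean norm. The eigenvalues of $A$, with multiplicity, satisfy $|\lambda_1|\ge\dots\ge|\lambda_n|$. We assume $|\lambda_1|\ge1$ and put $a_i=\max(1,|\lambda_i|)$.

The channel state $\{Z_t\}_{t\in\mathbb Z}$ is a stationary irreducible Markov chain on a finite set, with transition matrix $\Gamma$, independent of the noise. It determines a number $N_t=N(Z_t)\in\{0,\dots,\bar N\}$, where $N$ is not identically zero. At time $t$ the encoder, knowing $x_0,\dots,x_t$ and $N_0,\dots,N_{t-1}$, offers a word of $\bar N$ letters from $\{0,\dots,M-1\}$, where $M\ge2$. The first $N_t$ letters are delivered. The control $u_t$ is a function of the words delivered up to time $t$. The \emph{erasure channel} of \cite{YM} is the case in which the $N_t\in\{0,1\}$ are i.i.d.\ with mean $p$.

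Fix a real number $m>0$. The plant is \emph{$m$-stabilizable} if some policy achieves $\sup_t\E|x_t|^m<\infty$.

Logarithms are to base $M$ unless another base is shown. The letters $C,c\in(0,\infty)$ and $\kappa\in(0,1)$ denote constants that may change from line to line. Put $S_t=N_0+\dots+N_{t-1}$. For $\theta\ge0$ let $\psi(\theta)$ be the spectral radius of the matrix $[\Gamma(z,z')M^{-\theta N(z')}]$. This matrix has a positive eigenvector, so for each $\theta$,
\begin{equation}\label{e:PF}
c\,\psi(\theta)^t\le\E[M^{-\theta S_t}\mid Z_{-1}=z]\le C\psi(\theta)^t,\qquad
\Prob(S_t\le s\mid Z_{-1}=z)\le CM^{\theta s}\psi(\theta)^t .
\end{equation}
It follows that $\psi\le1$ is nonincreasing, $\log\psi$ is convex, and $\psi(\theta)^{1/\theta}$ is nondecreasing. For the erasure channel $\psi(\theta)=1-p+pM^{-\theta}$.

\subsection{Exact conditions for stochastic stabilization}

There is one condition on the spectrum and one on the tail of the noise:
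\begin{equation}\tag{S}\label{S}
(a_1\cdots a_k)^{m/k}\,\psi(m/k)<1\qquad\text{for }k=1,\dots,n;
\end{equation}
\begin{equation}\tag{T}\label{T}
\E[V(d_0)]<\infty,\qquad\text{where}\quad V(\xi)=\sum_{t\ge0}|A^t\xi|^m\,\Prob\bigl(M^{S_t}\le\log_2(2+|\xi|)\bigr).
\end{equation}
The quantity $V(\xi)$ is the cost that a disturbance $\xi$ accumulates before the channel has carried enough letters to name its order of magnitude. Under \eqref{S} we have, by Lemma~\ref{l:V} below,
\begin{equation}\label{e:Vbound}
|\xi|^m\le V(\xi)\le C|\xi|^m\log_2^m(2+|\xi|).
\end{equation}
Thus any moment of order greater than $m$ implies \eqref{T}.

Call $\nu$ \emph{nonsingular} if it has a nonzero absolutely continuous part. Put $G(r)=r\,\Prob(V(d_0)>r)$. We say that the tail is \emph{regular} if, for some $C$ and all large $r$,
\begin{equation}\label{e:reg}
G(r')\le C\,G(r)\qquad\text{whenever } r\le r'\le r^2 .
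\end{equation}
This holds, for example, if $G$ is eventually nonincreasing or is comparable to a power of $\log r$.

The main result is the following.

\begin{thm}\label{t:main}\mbox{}
\begin{itemize}
\item[(i)] If \eqref{S} and \eqref{T} hold, then the policy of Section~\ref{s:policy} achieves $\sup_t\E|x_t|^m<\infty$ for every $x_0$.
\item[(ii)] If $\nu$ is nonsingular and the plant is $m$-stabilizable, then \eqref{S} holds.
\item[(iii)] If, in addition to the hypotheses of (ii), the tail is regular, then \eqref{T} holds.
\end{itemize}
Hence, for nonsingular noise with a regular tail, the plant is $m$-stabilizable if and only if \eqref{S} and \eqref{T} hold. Parts (ii) and (iii) remain true if both ends know the whole channel sequence in advance.
\end{thm}

The policy is time-invariant, and it yields the ergodic conclusions of \cite{YM} throughout this region.

\begin{thm}\label{t:erg}
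Assume \eqref{S} and \eqref{T}. Suppose that $\nu$ has a density bounded away from zero on compact sets, that $\Gamma$ has positive entries, and that $N(z)=0$ for some $z$. Then the closed loop, consisting of $x_t$ together with the memory of the policy and the channel, is an aperiodic positive Harris recurrent Markov chain. If $\pi$ is its invariant law, then from every initial state
\[
\lim_{t\to\infty}\E|x_t|^m=\E_\pi|x_0|^m<\infty,\qquad
\lim_{T\to\infty}\frac1T\sum_{t<T}|x_t|^m=\E_\pi|x_0|^m\quad\text{a.s.}
\]
\end{thm}

\begin{cor}\label{c:er}
Consider the erasure channel with $0<p<1$.
\begin{itemize}
\item[(i)] For nondegenerate Gaussian noise, the plant is $m$-stabilizable if and only if \eqref{e:erasure} holds, and then the conclusions of Theorem~\ref{t:erg} hold. In particular, $M-1$ may be replaced by $M$ in \eqref{e:YM}, and the resulting condition is necessary.
\item[(ii)] For such noise, the closed loop can be made positive Harris recurrent whenever $\sum_i\log_2a_i$ is less than the Shannon capacity $p\log_2M$.
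\item[(iii)] Let $n=1$ and $A=a$ with $|a|>1$, and assume \eqref{e:erasure}. Define $\gamma\in(0,m)$ by
\[
M^\gamma=\frac{p|a|^m}{1-(1-p)|a|^m}.
\]
If $\E[|d_0|^m\log^\gamma(2+|d_0|)]<\infty$, then the plant is $m$-stabilizable. If $\nu$ is nonsingular and $\Prob(|d_0|>r)\asymp r^{-m}(\log r)^{-\beta}$ as $r\to\infty$, then it is $m$-stabilizable if and only if $\beta>1+\gamma$.
\end{itemize}
\end{cor}

\begin{remark}
For $1<\beta\le1+\gamma$ the noise in (iii) has a finite $m$th moment and the rate condition holds, yet no policy keeps the $m$th moment of the state bounded.
\end{remark}

\subsection{The coding and control policy}\label{s:policy}

Assume \eqref{S}. By continuity we can fix $q>m$, as close to $m$ as we wish, numbers $r_1\ge\dots\ge r_n$ with $r_i>\log a_i$, and an integer $L\ge2$, such that
\begin{equation}\label{e:par}
M^{q(r_1+\dots+r_k)/k}\,\psi\bigl((1-1/L)\,q/k\bigr)<1,\qquad k=1,\dots,n .
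\end{equation}
Put $\mu=M^{r_1}>a_1$. Then $\mu^q\psi(q)<1$, and hence $\mu^m\psi(m)<1$. Choose a real Jordan basis $e_1,\dots,e_n$, ordered so that $|A^\ell e_i|\le CM^{r_i\ell}$. Choose $F$ so that $A+BF$ has spectral radius less than one. The last parameter is a large integer $K\ge4$. Constants that may depend on $K$ are written $C_K$.

\emph{Scales.} For $j\ge1$ let
\[
\Omega_j=\{\xi:V(\xi)\le2^j\},\qquad J(\xi)=\min\{j\ge1:\xi\in\Omega_j\},\qquad R_t(j)=\sup_{\xi\in\Omega_j}|A^t\xi| .
\]
By \eqref{e:Vbound}, the $\Omega_j$ are bounded neighborhoods of the origin that increase to $\R^n$. Thus $0<R_t(j)\le C\mu^t2^{j/m}$.

\emph{Headers.} Letters are grouped in blocks of length $L$. A block is \emph{marked} if its first letter is nonzero. A word of $h\ge1$ blocks is a \emph{header} if its last block is marked and every range $\{2^i,\dots,2^{i+1}-1\}$, $i\ge0$, that is contained in $\{1,\dots,h\}$ includes the index of a marked block. Number the headers $1,2,\dots$ in order of nondecreasing length.

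\begin{lem}\label{l:head}
Suppose that header $j$ has $h$ blocks. Then $cM^{Lh}\le j\le2M^{Lh}$. If its block $g<h$ is marked, then the first $g$ blocks form a header with number less than $j$, and the next marked block has index less than $4g$.
\end{lem}

The policy runs in cycles, and forgets everything at the end of each. We describe one cycle, measuring time and $S_t$ from its start.

\emph{Encoder.} The encoder stores $\xi=x_0$ and sets $j=J(\xi)$. It sends a single stream of letters, always offering the next $\bar N$ letters not yet delivered. The stream begins with header $j$. If this header has $h$ blocks, put
\[
\sigma=\min\{t:S_t\ge Lh\},\qquad \tau=\min\{t:S_t\ge KLh\}.
\]
The next cycle begins at time $\tau$.

Every block after the header consists of the letter $0$ followed by $L-1$ \emph{digits}. To define them, write $A^\sigma\xi=\sum_i\zeta_ie_i$. Each $\zeta_i$ lies in $[-c_eR_\sigma(j),c_eR_\sigma(j)]$, where $c_e$ depends only on the basis. Rescale this interval to $[0,1]$ and expand each $\zeta_i$ in base $M$. A digit delivered at time $\sigma+\ell-1$ belongs to \emph{round} $\ell\ge0$. It is the next unsent digit of the coordinate $i$ that maximizes
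\begin{equation}\label{e:LQF}
r_i\ell-(\text{number of digits of }\zeta_i\text{ earlier in the stream}),
\end{equation}
with ties going to the smallest index.

This rule is causal. Indeed, each offered letter is computed on the assumption that it and its predecessors in the word are delivered, and under that assumption $\sigma$ is known whenever a digit is needed. The controller can reproduce the choices \eqref{e:LQF} from $h$ and the delivery times.

\emph{Controller.} At time $t$ the controller uses the $S_t$ letters delivered earlier to form an estimate $\hat\xi_t$ of $A^t\xi$. If no block is complete, $\hat\xi_t=0$. Otherwise let $\hat h$ be the index of the last complete marked block. The first $\hat h$ blocks form a header, with number $\hat\jmath$ and completion time $\hat\sigma$, say. The controller decodes as if this were the true header. It truncates each expansion after the digits received, multiplies the resulting vector by $A^{t-\hat\sigma}$, and projects onto the closed ball of radius $R_t(\hat\jmath)$ about the origin. The result is $\hat\xi_t$. The control has the usual certainty-equivalent form (as in \cite{XMX}),
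\begin{equation}\label{e:control}
u_t=F\Bigl(\hat\xi_t+\sum_{s<t}A^{t-1-s}Bu_s\Bigr).
\end{equation}
The controller starts a new cycle as soon as $S_t\ge KL\hat h$.

For $t\ge\sigma$ we have $\hat h=h$, since no later block is marked. For $t<\sigma$, Lemma~\ref{l:head} gives $S_t<4L\hat h$ and $\hat\jmath<j$ whenever these are defined. Therefore the controller also ends the cycle exactly at $\tau$, and
\begin{equation}\label{e:under}
|\hat\xi_t-A^t\xi|\le2R_t(j)\qquad\text{for }t<\sigma .
\end{equation}

\begin{remark}
Header $j$ has $\log j+O(1)$ letters. No prefix-free code has such lengths, by Kraft's inequality. Here the controller may misread a header for a while, but it always underestimates the scale, which is harmless by \eqref{e:under}. This is what allows \eqref{T} to be reached with no slack.
\end{remark}

\subsection{Connections with the drift criteria and the proof program}

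In the next three propositions a cycle starts from $\xi$ with $J(\xi)=j$, and the channel has its stationary law. Given $j$, the times $\sigma,\tau$ and the choices \eqref{e:LQF} depend only on the channel. For the analysis we continue the rule \eqref{e:LQF} beyond $\tau$. Let $Q_\ell$ be the maximum over $i$ of $r_i\ell$ minus the number of digits of $\zeta_i$ in rounds $0,\dots,\ell$.

\begin{prop}\label{p:queue}
For all $\ell\ge0$, $\ \E[M^{qQ_\ell}\mid\sigma,Z_0,\dots,Z_{\sigma-1}]\le C\kappa^\ell$.
\end{prop}

Within a cycle write $x_t=y_t+w_t$, where $w_t=\sum_{s<t}A^{t-1-s}d_s$. The part $y_t$ does not depend on the noise of the cycle.

\begin{prop}\label{p:cycle}
There are random variables $Y_t$, depending only on $j$ and the channel, such that $|y_t|\le Y_t$ for $t\le\tau$ and
\begin{equation}\label{e:Y}
\sum_{t\ge0}\E[Y_t^m]\le C2^j,\qquad \E[Y_t^q]\le C2^{jq/m}j^q\kappa^t .
\end{equation}
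Moreover, for large $K$,
\begin{equation}\label{e:tau}
\Prob(\tau\ge t)\le C_Kj^{qK}\psi(q)^t,\qquad
\E[Y_\tau^q1_{\{\tau=t\}}]\le\epsilon_K2^{jq/m}j^{-2q}\kappa^t,
\end{equation}
where $\epsilon_K\to0$ as $K\to\infty$.
\end{prop}

\begin{prop}\label{p:drift}
Assume \eqref{T}, and fix a large $K$. There are integrable random variables $W^j$ and $\bar f^j_t$, depending only on $j$ and on the channel and noise from the start of the cycle, such that $2^{J(x_\tau)}\le W^j$, $\ 1+|x_t|^m\le\bar f_t^j$ for $t<\tau$, and
\[
\lim_{j\to\infty}2^{-j}\,\E[W^j]=0,\qquad \E\Bigl[\sum_{t<\tau}\bar f^j_t\Bigr]\le C_K2^j .
\]
\end{prop}

\textit{Outline for Theorems~\ref{t:main}(i) and \ref{t:erg}:} The stopping times are the starts of the cycles, and the Lyapunov function is a multiple of $2^{J(x)}\asymp1+V(x)$. Proposition~\ref{p:drift} supplies the drift inequalities for both Theorem~\ref{t:drift} and Theorem~\ref{t:YM}.

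\textit{Outline for Theorem~\ref{t:main}(ii) and (iii):} For (ii) we follow the entropy power of the $k$ fastest modes. For (iii) we use that, $t$ steps after a disturbance, the controller can have responded in at most $M^{S_t}$ ways, and that each response cancels disturbances of only boundedly many scales.

\subsection{Numerical examples}

Take the erasure channel, Gaussian noise and $m=2$. The example simulated in \cite{YM} has $a=2.5$ and $p=0.9$, and uses five symbols. By Corollary~\ref{c:er} the minimum is four.

Next let $A={\rm diag}(1.9,\,1.5,\,1.2)$ and $p=3/4$. For $M=8$ the left sides of \eqref{e:erasure} are approximately $0.945$, $0.980$ and $0.993$. For $M=7$ the second exceeds one, so the minimum is eight. A fixed division of the rate requires real numbers $M_i$ with $M_1M_2M_3\le M$ and $\lambda_i^2(1-p+pM_i^{-2})<1$. This forces $M\ge14$.

\subsection{Extension to partial observations and dependent noise}

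With a slightly higher moment, the noise may have any dependence structure.

\begin{thm}\label{t:out}
Suppose that the encoder observes only $Hx_t+d'_t$, where $(A,H)$ is detectable. Let $(x_0,\{d_t\},\{d'_t\})$ be independent of the channel and otherwise arbitrary, with
$\sup_t\E[|x_0|^{m+\epsilon}+|d_t|^{m+\epsilon}+|d'_t|^{m+\epsilon}]<\infty$ for some $\epsilon>0$. If \eqref{S} holds, then the plant is $m$-stabilizable.
\end{thm}

\section{Concluding Remarks}\label{s:conc}

Moment stabilization over an erasure channel can fail for two reasons. The $k$ fastest modes may together outrun the channel during a bad stretch, and \eqref{S} excludes this. A single large disturbance may grow for too long before its size can be reported, and \eqref{T} excludes this. Theorem~\ref{t:main} shows that there is no third obstruction.

We have not proved that \eqref{T} is necessary for irregular tails, such as those concentrated on a sparse set of scales, and the converse does not cover singular noise. The policy relies on acknowledgments, as does that of \cite{YM}. Channels without acknowledgments, and channels that corrupt letters, are not treated here.

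\section{Appendix}

\subsection{Proof of the Drift Criterion (Theorem~\ref{t:drift})}

Let $\alpha_s(j)=\Prob(\T_k=s\text{ and }J_k=j\text{ for some }k)$. Put $\bar\alpha_t(j)=\max_{s\le t}\alpha_s(j)\le1$ and $\Lambda_t=\sum_j\bar\alpha_t(j)v(j)$. For $1\le s\le t+1$, conditioning at the preceding stopping time gives
\[
\alpha_s(j)\le\sum_i\sum_{\ell=1}^s\alpha_{s-\ell}(i)P_\ell(i,j)\le\sum_i\bar\alpha_t(i)\sum_{\ell\ge1}P_\ell(i,j).
\]
Since $\alpha_0(j)=1_{\{j=J_0\}}$, \eqref{e:drift} yields
\[
\Lambda_{t+1}+\sum_i\bar\alpha_t(i)\delta(i)\le v(J_0)+\Lambda_t+b|D| .
\]
By induction every $\Lambda_t$ is finite. As $\Lambda_t\le\Lambda_{t+1}$, we get $\sum_i\bar\alpha_t(i)\delta(i)\le v(J_0)+b|D|$. Finally, decompose according to the last stopping time not exceeding $t$:
\[
\E[f_t]\le\sum_i\sum_{\ell=0}^t\alpha_{t-\ell}(i)g_\ell(i)\le\sum_i\bar\alpha_t(i)\delta(i).
\]
\eop

\subsection{Properties of the Function $V$}

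For real $s\ge0$ put
\[
U_s(\xi)=\sum_{t\ge0}|A^t\xi|^m\,\Prob(S_t\le s).
\]
This is nondecreasing in $s$ and homogeneous of degree $m$ in $\xi$. We have $V(\xi)=U_s(\xi)$ for $s=\log\log_2(2+|\xi|)$.

\begin{lem}\label{l:V}
Let $\mu>a_1$ satisfy $\mu^m\psi(m)<1$; such a $\mu$ exists under \eqref{S}. Then the following hold.
\begin{itemize}
\item[(a)] $U_s(\xi)\ge|\xi|^m$, and the terms of $U_s(\xi)$ with $t\ge t_0$ sum to at most $CM^{ms}\kappa^{t_0}|\xi|^m$. In particular $U_s$ is continuous and \eqref{e:Vbound} holds.
\item[(b)] $U_{s+1}\le CU_s$.
\item[(c)] If $\Omega\subset\R^n$ is bounded with nonempty interior, then $\sum_t\Prob(S_t\le s)\sup_{\xi\in\Omega}|A^t\xi|^m\le n^{m+1}\sup_\Omega U_s$.
\item[(d)] If $\xi\in\Omega_j$, then $V(\xi)\le CU_{\log j}(\xi)$ and $U_{\log j}(\xi)\le C2^j$.
\item[(e)] If $\xi_1,\dots,\xi_k\in\Omega_j$ and $0\le t_1,\dots,t_k\le k$, then $V(\sum_iA^{t_i}\xi_i)\le C\mu^{mk}2^j$.
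\end{itemize}
\end{lem}

\textbf{Proof:}
(a) The term $t=0$ equals $|\xi|^m$. For the upper bound use $\|A^t\|\le C\mu^t$ and \eqref{e:PF} with $\theta=m$.

(b) Let $T=\min\{t:S_t>s\}\ge1$, so that $U_s(\xi)=\E\sum_{t<T}|A^t\xi|^m$. If $S_{T+\ell}\le s+1$ then $S_{T+\ell}-S_T\le1$. By the strong Markov property and \eqref{e:PF},
\[
U_{s+1}(\xi)-U_s(\xi)\le\E|A^T\xi|^m\sum_{\ell\ge0}C\mu^{m\ell}\psi(m)^\ell\le C\,\E|A^{T-1}\xi|^m\le CU_s(\xi).
\]

(c) We use Auerbach's argument. Choose $\xi_1,\dots,\xi_n$ in the closure of $\Omega$ to maximize $|\det(\xi_1,\dots,\xi_n)|$. By Cramer's rule each $\xi\in\Omega$ is a combination of the $\xi_i$ with coefficients in $[-1,1]$. Hence $|A^t\xi|^m\le n^m\sum_i|A^t\xi_i|^m$, and we sum over $t$.

(d) Since $|\xi|^m\le2^j$, we have $\log_2(2+|\xi|)\le Cj$, and the first bound follows from (b). If $|\xi|^m\le2^{j/2}$, then (a) gives $U_{\log j}(\xi)\le Cj^m2^{j/2}\le C2^j$. Otherwise $\log_2(2+|\xi|)\ge j/(2m)$, and (b) gives $U_{\log j}(\xi)\le CV(\xi)\le C2^j$.

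(e) Let $w$ be the sum, and fix $\mu'\in(a_1,\mu)$. We have $|w|\le Ck\mu^k2^{j/m}$, so $\log_2(2+|w|)\le Cjk$. By (b), $V(w)\le Ck^CU_{\log j}(w)$. Powers of $A$ commute, so (d) gives
\[
U_{\log j}(w)\le k^m\sum_i\|A^{t_i}\|^mU_{\log j}(\xi_i)\le Ck^{m+1}(\mu')^{mk}2^j .
\]
The powers of $k$ are absorbed on replacing $\mu'$ by $\mu$. \eop

\subsection{Proofs of Stability}

\subsubsection{Proof of Lemma~\ref{l:head}}
In a uniformly random word of $h$ blocks, the blocks are marked independently, each with probability at least $1/2$. The word is a header if block $h$ is marked and each dyadic range inside $\{1,\dots,h-1\}$ contains a marked block. This has probability at least $\frac12\prod_{i\ge0}(1-2^{-2^i})>0$. So the number of headers with $h$ blocks lies between $cM^{Lh}$ and $M^{Lh}$. Header $j$ comes after all headers with $h-1$ blocks, and there are at most $2M^{Lh}$ headers with at most $h$ blocks. This gives the bounds on $j$.

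A prefix that ends in a marked block $g<h$ satisfies the definition of a header. It is shorter, so its number is smaller. Let $2^{i-1}\le g<2^i$. Either $\{2^i,\dots,2^{i+1}-1\}$ lies in $\{1,\dots,h\}$ and contains a marked block, or $h<2^{i+1}$ and block $h$ is marked. In both cases a marked block has index strictly between $g$ and $2^{i+1}\le4g$. \eop

\subsubsection{Proof of Proposition~\ref{p:queue}}
Regard \eqref{e:LQF} as the length of queue $i$, which may be negative. All queues start at zero. Each round after round $0$ begins by adding $r_i$ to queue $i$, for every $i$. Each digit of a round then \emph{serves} a longest queue, reducing it by one.

Fix $\ell$. We define instants $\omega_0,\omega_1,\dots$, going backward in time, and sets $I_k$ of $k$ queues. Let $\omega_0$ be the end of round $\ell$, and let $I_1$ consist of a queue that is longest at $\omega_0$. Given $I_k$ and $\omega_{k-1}$, consider the last service before $\omega_{k-1}$ that goes to a queue outside $I_k$. Let $\omega_k$ be the instant just before this service, and add the queue served to $I_k$ to form $I_{k+1}$. If there is no such service, let $\omega_k$ be the initial instant and stop. The construction stops at some $k\le n$. Let $\ell_k$ be the round containing $\omega_k$, and put $\ell_k=0$ after stopping. Thus $\ell=\ell_0\ge\ell_1\ge\dots\ge\ell_n=0$.

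Between $\omega_k$ and $\omega_{k-1}$ the queues in $I_k$ gain at most $(r_1+\dots+r_k)(\ell_{k-1}-\ell_k)$ in total. They receive every service in the rounds strictly between $\ell_k$ and $\ell_{k-1}$. A round has at most $\bar N$ letters, and one letter in each block is not a digit. So they receive at least
\[
(1-1/L)(S_{\sigma+\ell_{k-1}}-S_{\sigma+\ell_k})-\bar N-1
\]
services. The queue added at $\omega_k$ is a longest one at that instant. Hence, at $\omega_k$, the average length over $I_k$ is at most the average over $I_{k+1}$. At the initial instant every average is zero. Summing the changes of the averages gives
\[
Q_\ell\le n(\bar N+1)+\sum_{k=1}^n\frac1k\Bigl[(r_1+\dots+r_k)(\ell_{k-1}-\ell_k)-(1-1/L)(S_{\sigma+\ell_{k-1}}-S_{\sigma+\ell_k})\Bigr].
\]
Exponentiate, and bound the right side by its sum over all deterministic sequences $\ell=\ell_0\ge\dots\ge\ell_n=0$. There are at most $(\ell+1)^{n-1}$ of them. For a fixed sequence the $n$ time intervals are disjoint. By the Markov property and \eqref{e:PF}, the conditional expectation of the corresponding term is at most
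\[
C\prod_{k=1}^n\Bigl[M^{q(r_1+\dots+r_k)/k}\,\psi\bigl((1-1/L)q/k\bigr)\Bigr]^{\ell_{k-1}-\ell_k}\le C\kappa^\ell,
\]
where we used \eqref{e:par}. Enlarging $\kappa$ absorbs the factor $(\ell+1)^{n-1}$. \eop

\subsubsection{Proof of Proposition~\ref{p:cycle}}
After $k$ digits, a coordinate $\zeta_i$ is known to within $2c_eR_\sigma(j)M^{-k}$. Projection onto a ball that contains $A^t\xi$ does not increase the error. Together with \eqref{e:under}, this shows that $|\hat\xi_t-A^t\xi|\le{\cal E}_t$ for $t<\tau$, where we define, for all $t$,
\[
{\cal E}_t=2R_t(j)\quad(t<\sigma),\qquad{\cal E}_t=CR_\sigma(j)M^{Q_{t-\sigma}}\quad(t\ge\sigma).
\]
By \eqref{e:control}, $y_{t+1}=(A+BF)y_t+BF(\hat\xi_t-A^t\xi)$, and $|y_0|\le{\cal E}_0$. We may therefore take $Y_t=C\max_{s\le t}\kappa^{t-s}{\cal E}_s$, with $\kappa$ greater than the spectral radius of $A+BF$. Since $Y_t^r\le C\sum_{s\le t}\kappa^{r(t-s)}{\cal E}_s^r$ for $r\in\{m,q\}$, it suffices to prove \eqref{e:Y} with ${\cal E}_t$ in place of $Y_t$.

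By Lemma~\ref{l:head}, $Lh\le\log j+C$. Parts (c), (b) and (d) of Lemma~\ref{l:V} give
\[
\E\sum_{t<\sigma}R_t(j)^m\le\sum_tR_t(j)^m\,\Prob(S_t\le Lh)\le C\sup_{\Omega_j}U_{Lh}\le C2^j .
\]
As $R_\sigma(j)\le\|A\|R_{\sigma-1}(j)$, we also have $\E[R_\sigma(j)^m]\le C2^j$. Proposition~\ref{p:queue} and Jensen's inequality now give $\E\sum_{t\ge\sigma}{\cal E}_t^m\le C2^j$. This proves the first bound in \eqref{e:Y}.

By \eqref{e:PF}, $\Prob(\sigma\ge s)\le CM^{qLh}\psi(q)^s\le Cj^q\psi(q)^s$. Hence, by Proposition~\ref{p:queue},
\[
\E[{\cal E}_t^q]\le C\sum_{s\le t}R_s(j)^q\,\Prob(\sigma\ge s)\,\kappa^{t-s}\le C2^{jq/m}j^q\sum_{s\le t}(\mu^q\psi(q))^s\kappa^{t-s}.
\]
The second bound in \eqref{e:Y} follows, because $\mu^q\psi(q)<1$.

Similarly $\Prob(\tau\ge t)\le CM^{qKLh}\psi(q)^t\le C_Kj^{qK}\psi(q)^t$. Finally, $\tau=t$ is possible only if $t\ge KLh/\bar N$. For such $t$, with $\kappa$ as in \eqref{e:Y},
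\[
j^{3q}\kappa^{t/2}\le2^{3q}\bigl(M^{3q}\kappa^{K/(2\bar N)}\bigr)^{Lh}.
\]
The right side tends to zero as $K\to\infty$, uniformly in $h\ge1$. So the second bound in \eqref{e:Y} implies the second bound in \eqref{e:tau}, with $\kappa^{1/2}$ in place of $\kappa$. \eop

\subsubsection{Proof of Proposition~\ref{p:drift}}
Put $\bar Y=2^{-j/m}Y_\tau$. By \eqref{e:tau}, $\E[\bar Y^q]\le Cj^{-2q}$, and so $\E[\bar Y^m]\le Cj^{-2m}$. Since $\log_2(2+Y_\tau)\le Cj\log_2(2+\bar Y)$, \eqref{e:Vbound} gives
\[
V(y_\tau)\le C2^jj^m(\bar Y^m+\bar Y^q).
\]
Lemma~\ref{l:V}(e) gives $V(w_\tau)\le C\mu^{m\tau}\sum_{t<\tau}2^{J(d_t)}$. With $k=2$ it also gives $V(x_\tau)\le C(2^{J(y_\tau)}+2^{J(w_\tau)})$. As $2^J\le2+2V$, we may take
\[
W^j=C\Bigl[2^jj^m(\bar Y^m+\bar Y^q)+\mu^{m\tau}\sum_{t<\tau}2^{J(d_t)}\Bigr].
\]
The time $\tau$ is independent of the noise. Therefore \eqref{T} and \eqref{e:tau} imply
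\[
\E[W^j]\le C2^jj^{-m}+C\,\E[\tau\mu^{m\tau}]\le C2^jj^{-m}+C_Kj^{qK}=o(2^j).
\]
Next take $\bar f_t^j=1+CY_t^m+C\mu^{mt}(\sum_{s<t}|d_s|)^m$. Since $\E|d_0|^m\le\E[V(d_0)]<\infty$,
\[
\E\sum_{t<\tau}\bar f_t^j\le C2^j+C\sum_t(t+1)^{m+1}\mu^{mt}\,\Prob(\tau>t)\le C2^j+C_Kj^{qK}\le C_K2^j .
\]
\eop

\subsubsection{Proof of Theorem~\ref{t:main}(i)}
Let $\T_k$ be the starts of the cycles. Put $J_k=J(x_{\T_k})$, $f_t=1+|x_t|^m$, and let $\F_t$ be generated by $\{Z_s,d_s:s<t\}$. Let $C_0=1/\min_z\Prob(Z_0=z)$. Given $\F_{\T_k}$, the law of the channel and noise from time $\T_k$ onward is at most $C_0$ times their stationary law. Write $\tau^i$ for the length of a cycle of scale $i$. Then \eqref{e:dom} holds with
\[
P_\ell(i,j)=C_0\,\Prob(\tau^i=\ell,\ W^i\ge2^j),\qquad g_\ell(i)=C_0\,\E[\bar f^i_\ell1_{\{\ell<\tau^i\}}].
\]
By Proposition~\ref{p:drift},
\[
\sum_{\ell,j}P_\ell(i,j)2^j\le2C_0\E[W^i]=o(2^i),\qquad\sum_\ell g_\ell(i)\le C_12^i
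\]
for some $C_1\ge1$. So \eqref{e:drift} holds with $\delta(i)=C_12^i$, $v=2\delta$ and $D=\{1,\dots,j_0\}$, for suitable $j_0$ and $b$. Theorem~\ref{t:drift} completes the proof. \eop

\subsubsection{Proof of Theorem~\ref{t:erg}}
If the cycle containing $t$ began at time $T$, put
\[
\phi_t=\bigl(x_t,\ x_T,\ (Z_{T-1},\dots,Z_{t-1})\bigr).
\]
The last two components determine the letters delivered and the controls applied in this cycle. So $\{\phi_t\}$ is a time-homogeneous Markov chain on the product of $\R^{2n}$ with a countable set. Call a state \emph{fresh} if it has the form $(x,x,(z))$. Some points of the product space do not describe a cycle in progress: the channel word may already complete the cycle, or it may have length one while the two vectors differ. We let such points jump to a fixed fresh state. From every state, a fresh state is then reached almost surely.

Fix $z_0,z_1$ with $N(z_0)=0$ and $N(z_1)\ge1$. Let $D_i$ be the set of fresh states with $J(x)\le i$. For all large $t$, depending on $i$, a cycle from any state of $D_i$ can be made to last exactly $t$ steps: the channel stays at $z_0$ for a suitable time, and then at $z_1$ until the cycle ends. For fixed $t$ this event has probability bounded below on $D_i$, and on it $y_t$ is bounded uniformly over $D_i$. Now $x_t=y_t+Aw_{t-1}+d_{t-1}$, and the density of $d_{t-1}$ is bounded below on compact sets. Hence
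\[
\Prob_\phi(\phi_t\in\cdot\,)\ge c_{i,t}\,\varphi(\cdot)\qquad\text{for all }\phi\in D_i\text{ and all large }t,
\]
where $c_{i,t}>0$ and $\varphi$ is the law of $(X,X,(z_1))$ with $X$ uniform on the unit ball. It follows that the chain is $\varphi$-irreducible and aperiodic, and that each $D_i$ is small.

Apply Theorem~\ref{t:YM} with $f=1+|x|^m$, taking $\T_1,\T_2,\dots$ to be the positive times at which the state is fresh. At fresh states use $v(J(x))$ and $\delta(J(x))$ from the preceding proof. The drift inequalities hold there with the small set $D_{j_0}$. At any other state define
\[
\delta(\phi)=\E_\phi\sum_{t<\T_1}f(\phi_t),\qquad{\cal V}(\phi)=\delta(\phi)+\E_\phi[v(J(x_{\T_1}))],
\]
so that the inequalities hold by definition. These quantities are finite. Indeed, starting in the middle of a cycle amounts to conditioning on a channel word of positive probability and fixing the values of the noise terms already elapsed. The variables $W^j$ and $\sum_{t<\tau}\bar f^j_t$ remain integrable under both operations. \eop

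\subsubsection{Proof of Theorem~\ref{t:out}}
The encoder can compute the controls. It runs the observer
\[
\tilde x_{t+1}=A\tilde x_t+Bu_t+F'(Hx_t+d'_t-H\tilde x_t),\qquad\tilde x_0=0,
\]
where $A-F'H$ has spectral radius less than one. The error $x_t-\tilde x_t$ depends only on $x_0$ and the noises, and its moments of order $m+\epsilon$ are bounded. Thus $\tilde x_t$ obeys \eqref{e:plant} with a noise sequence that is independent of the channel and has bounded moments of order $m+\epsilon$. It is therefore enough to treat a fully observed plant with such noise and with $x_0=0$.

Use the policy of Section~\ref{s:policy} with $q<m+\epsilon$. Let $\chi_s$ be the indicator that a cycle starts at time $s$, and put
\[
\beta_s=\E[\chi_s(1+|x_s|)^q],\qquad\Delta_{s,\ell}=1+|d_s|+\dots+|d_{s+\ell-1}| .
\]
By \eqref{e:Vbound}, $2^{J(x)}\le C(1+|x|)^mJ(x)^m$ and $J(x)\le C\log_2(2+|x|)$. For a cycle starting at $t-\ell$, condition on the entire noise sequence and on the channel before $t-\ell$. The law of the remaining channel is at most $C_0$ times the stationary law, and the noise accumulated in $\ell$ steps is at most $C\mu^\ell\Delta_{t-\ell,\ell}$. So \eqref{e:tau} gives, for $t\ge1$,
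\begin{equation}\label{e:beta}
\beta_t\le C\epsilon_K\sum_{\ell=1}^t\kappa^\ell\beta_{t-\ell}
+C_K\sum_{\ell=1}^t(\mu^q\psi(q))^\ell\,\E\bigl[\chi_{t-\ell}J(x_{t-\ell})^{qK}\Delta_{t-\ell,\ell}^q\bigr].
\end{equation}
Fix $K$ so that the first sum contributes at most $\frac14\max_{s<t}\beta_s$. Since $J$ grows logarithmically, Young's inequality gives, for each $\eta>0$,
\[
J(x)^{qK}\Delta^q\le\eta(1+|x|)^q+C_{K,\eta}+\Delta^{m+\epsilon}.
\]
Also $\E[\Delta_{s,\ell}^{m+\epsilon}]\le C(\ell+1)^{m+\epsilon+1}$. For small $\eta$ we conclude that $\beta_t\le\frac12\max_{s<t}\beta_s+C_K$. Hence $\sup_t\beta_t<\infty$.

Now decompose $\E|x_t|^m$ according to the start $t-\ell$ of the current cycle. By \eqref{e:Y} and Jensen's inequality, a cycle started from $x$ with $J(x)=j$ has $\E[Y_\ell^m]\le C2^jj^m\kappa^\ell\le C(1+|x|)^q\kappa^\ell$. So the part $y$ contributes at most $C\sum_{\ell=0}^t\kappa^\ell\beta_{t-\ell}$. The part $w$ contributes at most a constant multiple of the second sum in \eqref{e:beta}. Both are bounded in $t$. \eop

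\subsection{Proofs of the Converse Statements}

Both arguments condition on the whole channel sequence, so advance knowledge of it does not affect them.

\subsubsection{Proof of Theorem~\ref{t:main}(ii)}
Write ${\sf h}$ for differential entropy in nats. We use two standard facts about random vectors in $\R^k$ \cite{CT}. The entropy power inequality states that $e^{2{\sf h}(X+X')/k}\ge e^{2{\sf h}(X)/k}+e^{2{\sf h}(X')/k}$ for independent $X,X'$. The maximum entropy bound states that $\E|X|^m\ge c\,e^{m{\sf h}(X)/k}$, with $c=c(k,m)>0$.

Call $k$ a \emph{breakpoint} if $|\lambda_k|\ge1$ and either $k=n$ or $|\lambda_k|>|\lambda_{k+1}|$. Let $k$ be a breakpoint, and put $\alpha=(a_1\cdots a_k)^{1/k}$. Spectral projection gives a linear surjection $\Pi:\R^n\to\R^k$ and a matrix $A_k$ with $\Pi A=A_k\Pi$ and $|\det A_k|=\alpha^k$.

Since $\nu$ is nonsingular, we can write $d_t=\iota_tD_t+(1-\iota_t)D'_t$ using three independent i.i.d.\ sequences. Here $\iota_t$ is Bernoulli with positive mean, and $D_t$ has a bounded density with bounded support. Condition on the sequences $Z$, $\iota$ and $D'$. Let ${\cal L}_t$ denote the letters delivered up to and including time $t$. It is now a finite-valued function of $D_0,\dots,D_{t-1}$. Put
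\[
X_t=\sum_{s<t}\iota_sA_k^{t-1-s}\Pi D_s,\qquad{\cal N}_t=e^{2{\sf h}(X_t\mid{\cal L}_t)/k},
\]
with ${\cal N}_t=0$ if $\iota_0=\dots=\iota_{t-1}=0$. Otherwise the entropy is finite, because $X_t$ has a bounded density with bounded support.

Apply the entropy power inequality given each value of ${\cal L}_t$, and average using the convexity of $x\mapsto\ln(e^x+c)$. Conditioning on $N_{t+1}$ further letters lowers the entropy by at most $N_{t+1}\ln M$. Hence
\[
{\cal N}_{t+1}\ge M^{-2N_{t+1}/k}(\alpha^2{\cal N}_t+c\,\iota_t),\qquad\text{and so}\qquad
{\cal N}_t\ge c\sum_{\ell=1}^t\iota_{t-\ell}\prod_{s=t-\ell+1}^t\alpha^2M^{-2N_s/k}.
\]
The difference $\Pi x_t-X_t$ is a function of ${\cal L}_t$, so ${\sf h}(\Pi x_t)\ge{\sf h}(X_t\mid{\cal L}_t)$. Applying the maximum entropy bound and removing the conditioning gives $\E|x_t|^m\ge c\,\E[{\cal N}_t^{m/2}]$.

Extend $\iota$ to negative times, and put $\Xi_\ell=\iota_{-\ell}\prod_{s=-\ell+1}^0\alpha^mM^{-mN_s/k}$. By stationarity and monotone convergence,
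\[
\E\Bigl[\Bigl(\sum_{\ell\ge1}\Xi_\ell^{2/m}\Bigr)^{m/2}\Bigr]\le C\sup_t\E|x_t|^m<\infty .
\]
Thus $\Xi_\ell\to0$ almost surely, and the $\Xi_\ell$ are dominated by an integrable variable. It follows that $\E[\Xi_\ell]\to0$. But $\E[\Xi_\ell]\ge c\,(\alpha^m\psi(m/k))^\ell$ by \eqref{e:PF}. This proves the strict inequality in \eqref{S} at every breakpoint.

For the other values of $k$, note that \eqref{S} reads
\[
\sum_{i\le k}\log a_i+\frac km\log\psi(m/k)<0 .
\]
As a function of real $k>0$ the second term is nonpositive and nonincreasing. It is also convex, being a perspective of the convex function $\log\psi$. Interpolate the first term linearly, with value $0$ at $k=0$. It is then affine up to the first breakpoint and between consecutive breakpoints, and constant after the last. Convexity gives the inequality up to the last breakpoint, and monotonicity gives it afterward. \eop

\subsubsection{Proof of Theorem~\ref{t:main}(iii)}
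By (ii), \eqref{S} holds, so Lemma~\ref{l:V} is available. Suppose that $\E[V(d_0)]=\infty$, which means that $\sum_jG(2^j)=\infty$. We derive a contradiction in three steps.

\emph{Step 1: shells.} By \eqref{e:reg} there is an integer $b\ge1$ such that $\Prob(V(d_0)>2^{j+b})\le\frac12\Prob(V(d_0)>2^j)$ for large $j$. The shell $\Sigma_j=\Omega_{j+b}\setminus\Omega_j$ then satisfies $2^j\nu(\Sigma_j)\ge G(2^j)/2$.

Let $\omega\ge1$ be an integer, to be chosen in Step 2. For large integers $s$, let $I_s$ be the set of multiples of $b$ in $[M^{s+\omega},M^{s+\omega+1})$. Then $|I_s|\ge M^{s+\omega}/(2b)$, and the shells indexed by $\bigcup_sI_s$ are disjoint. By Lemma~\ref{l:V}(b),(d) there is $C_2>1$, independent of $\omega$ and $s$, such that
\begin{equation}\label{e:shell}
C_2^{-\omega}2^j\le U_s(\xi)\le C_22^j\qquad\text{for }\xi\in\Sigma_j,\ j\in I_s .
\end{equation}
Put $g_s=\frac12C_2^{-\omega}\min_{j\in I_s}G(2^j)$. Scaling $\nu$ down on each shell gives a measure $\nu_s\le\nu$, carried by $\bigcup_{j\in I_s}\Sigma_j$, with $\int_{\Sigma_j}U_s\,d\nu_s=g_s$ for every $j\in I_s$.

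A bounded number of applications of \eqref{e:reg} shows that $G(2^{j'})\le CG(2^j)$ for $j\in I_s$ and $M^{s+\omega+1}\le j'<M^{s+\omega+2}$. Therefore, for any fixed $\omega$,
\begin{equation}\label{e:div}
\sum_sg_s|I_s|=\infty .
\end{equation}

\emph{Step 2: a quantization bound.} Define
\[
\varepsilon_{s,t}=\inf_{{\cal C}}\int{\rm dist}(A^t\xi,{\cal C})^m\,\nu_s(d\xi),
\]
where ${\cal C}$ ranges over nonempty subsets of $\R^n$ with at most $M^s$ points. For fixed $s$ put $\rho_t=\sup\{|A^t\xi|^m:U_s(\xi)\le1\}>0$, and let $\eta=1/(4n^{m+1})$. By homogeneity and Lemma~\ref{l:V}(c),
\begin{equation}\label{e:rho}
|A^t\xi|^m\le\rho_tU_s(\xi),\qquad\sum_t\rho_t\,\Prob(S_t\le s)\le\frac1{4\eta}.
\end{equation}

Say that $y\in{\cal C}$ \emph{covers} $\xi$ if $|A^t\xi|^m\ge\eta\rho_tU_s(\xi)$ and $|y-A^t\xi|<|A^t\xi|/2$. In that case
\[
2^{-m}\eta\,U_s(\xi)\le|y|^m/\rho_t\le2^mU_s(\xi).
\]
By \eqref{e:shell}, a given $y$ covers points in at most $C_3\omega$ of the shells indexed by $I_s$, where $C_3$ is independent of $\omega$, $s$ and $t$. Fix $\omega$ so that $C_3\omega\le\eta M^\omega/(2b)$. Then at most $\eta|I_s|$ of these shells contain a covered point.

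If $\xi$ is not covered, then $2^m{\rm dist}(A^t\xi,{\cal C})^m\ge|A^t\xi|^m-\eta\rho_tU_s(\xi)$. If $\xi$ is covered, the same holds with $1$ in place of $\eta$, by \eqref{e:rho}. Integrating gives
\[
2^m\varepsilon_{s,t}\ge\int|A^t\xi|^m\,\nu_s(d\xi)-2\eta\rho_tg_s|I_s| .
\]
By Lemma~\ref{l:V}(a), for large $s$ the terms with $t\le M^s$ make up at least three quarters of $U_s(\xi)$, for every $\xi$. Multiplying by $\Prob(S_t\le s)$, summing, and using \eqref{e:rho}, we obtain
\begin{equation}\label{e:quant}
2^m\sum_{t\le M^s}\Prob(S_t\le s)\,\varepsilon_{s,t}\ge\Bigl(\frac34-\frac12\Bigr)g_s|I_s| .
\end{equation}

\emph{Step 3: adding the contributions of past disturbances.} Since $\E|x_1|^m<\infty$ and $d_0$ is independent of $Ax_0+Bu_0$, we have $\E|d_0|^m<\infty$. By \eqref{e:Vbound}, $\E[V(d_0)^{1/2}]<\infty$. So we can choose $j_0$ such that
\[
\sum_{t\ge0}\Prob\bigl(V(d_0)>2^{\max(t,j_0)}\bigr)\le\tfrac12 .
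\]
Take $s_0$ with $M^{s_0}\ge j_0$, large enough that Steps 1 and 2 apply to all $s\ge s_0$.

Fix a time $T$. Call a lag $t\in\{0,\dots,T-1\}$ \emph{active} if $V(d_{T-1-t})>2^{\max(t,j_0)}$. Fix $t$, and condition on the channel and on all noise terms other than $\xi=d_{T-1-t}$. The controls before time $T$ depend on $\xi$ only through the letters delivered at times $T-t,\dots,T-1$. The number $S'$ of these letters has the law of $S_t$. Thus, as $\xi$ varies, $A^t\xi-x_T$ takes at most $M^{S'}$ values.

If $s\ge s_0$ and $M^s\ge t$, then every $\xi$ in the shells carrying $\nu_s$ makes lag $t$ active. Also $\sum_s\nu_s\le\nu$. The event that no other lag is active has probability at least $1/2$, and is independent of $\xi$ and of the channel. Therefore
\[
\E\bigl[|x_T|^m1_{\{t\text{ is the only active lag}\}}\bigr]\ge\frac12\sum_{s\ge s_0:\ M^s\ge t}\Prob(S_t\le s)\,\varepsilon_{s,t}.
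\]
These events are disjoint for different $t$. Summing over $t<T$ and using \eqref{e:quant},
\[
\E|x_T|^m\ge2^{-m-3}\sum_{s\ge s_0:\ M^s<T}g_s|I_s| .
\]
By \eqref{e:div} the right side tends to infinity with $T$, a contradiction. \eop

\subsubsection{Proof of Corollary~\ref{c:er}}
Here \eqref{S} is \eqref{e:erasure}. Under \eqref{S}, Gaussian noise satisfies \eqref{T} by \eqref{e:Vbound}. So (i) follows from Theorem~\ref{t:main}(i),(ii) and Theorem~\ref{t:erg}.

For (ii), note that $\psi(\theta)^{1/\theta}\to M^{-p}$ as $\theta\downarrow0$. If $a_1\cdots a_n<M^p$, then \eqref{S} holds for all small $m>0$, and (i) applies.

For (iii), the negative binomial series gives
\[
\sum_{t\ge0}|a|^{mt}\,\Prob(S_t=i)=\frac{(p|a|^m)^i}{(1-(1-p)|a|^m)^{i+1}}=\frac{M^{\gamma i}}{1-(1-p)|a|^m}.
\]
We have $\gamma>0$ because $|a|>1$, and $\gamma<m$ by \eqref{e:erasure}. Summing over $i\le s$ gives $U_s(\xi)\asymp M^{\gamma s}|\xi|^m$, and hence $V(\xi)\asymp|\xi|^m\log^\gamma(2+|\xi|)$. For the stated tail, $G(r)\asymp(\log r)^{\gamma-\beta}$. This is regular, and $\sum_jG(2^j)<\infty$ exactly when $\beta>1+\gamma$. Both assertions now follow from Theorem~\ref{t:main}. \eop

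\end{document}
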